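\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\ee}{{\mathrm e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}{{(n)}}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\oG}{\overline G}
\newcommand{\uG}{\underline G}
\newcommand{\hu}{\widehat u}
\newcommand{\hF}{\widehat F}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Discretization of a two-sided reflected L\'evy process]{Discretization of a two-sided reflected L\'evy process: the error law without scaling limits, and a sharp rate}
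\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy process $X$ and its skeleton with step $1/n$ are both reflected in an interval. Asmussen and Ivanovs found weak limits for the resulting errors in the position and in the regulators when $X$ has a small-time scaling limit. We remove this assumption and replace weak convergence by approximation in total variation. For $X$ regular for both half lines we also determine how accurate the approximation is, jointly with the position. The exact order is
$\exp(-\int_{1/n}^1\p(X_t>0)\D t/t)+\exp(-\int_{1/n}^1\p(X_t<0)\D t/t)$.
This holds in steady state with no further condition, and uniformly over initial positions and horizons $T\geq1$ whenever $\p(X_t>0)$ converges as $t\downarrow0$. The order is $n^{-1/2}$ for symmetric processes and for processes with a Brownian component. For the variance gamma process, which has no scaling limit, we find the limit law of the logarithm of the error.
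\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a L\'evy process, let $x\in[0,1]$, and confine $x+X$ to $[0,1]$ by minimal pushing:
\[Y_t=x+X_t+L_t-U_t,\qquad t\geq0.\]
The regulators $L$ and $U$ are non-decreasing, and they increase (\emph{push}) only when $Y=0$ and $Y=1$, respectively. Put $h=1/n$, and write $Y^\n,L^\n,U^\n$ for the same objects built from the skeleton $X_{\lfloor nt\rfloor/n}$. For a horizon $T\in h\mathbb N$ we study the errors
\[\Delta_L=L_T-L^\n_T,\qquad \Delta_U=U_T-U^\n_T,\qquad \Delta=Y_T-Y^\n_T=\Delta_L-\Delta_U.\]
If $X$ is monotone or driftless compound Poisson, these vanish for all large $n$. Both cases are excluded throughout.

The subject goes back to Asmussen, Glynn and Pitman~\cite{agp}, who treated Brownian motion with one barrier; see also~\cite{dl}. Ivanovs~\cite{iv} assumed that
\begin{equation}\label{eq:zoom}X_t/a_t\stackrel{d}{\to}\widehat X_1\not\equiv0\qquad\text{as }t\downarrow0\end{equation}
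for some $a_t>0$, and proved that the error in an interior supremum, divided by $a_{1/n}$, has a weak limit~$V$. The work closest to ours is that of Asmussen and Ivanovs~\cite{ai}. Under~\eqref{eq:zoom}, and for fixed $T$, they showed that $\Delta/a_{1/n}$ converges weakly to $V$ or $-V$ according to the barrier visited last, and that the regulators collect an independent copy of $V$ at each change of barrier. Later, Bisewski and Ivanovs~\cite{bi} studied the moments of the error in the supremum and the probability of missing an exceedance. None of these papers describes the law of the error when~\eqref{eq:zoom} fails, and none bounds the distance between that law and its approximation. We do both.

The bounds rest on a path transformation. We cut a small random valley out of the path around its infimum, in such a way that the remainder is again a copy of the killed process. Conversely, we may insert independent valleys and peaks at the turning points of $Y$. This changes the law of $X$ very little, and it forces the skeleton to detect those turning points.

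We now fix notation. Let $\tau_1$ be the time at which pushing first starts, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which the opposite regulator starts to push. The $\tau_i$ are the \emph{switches}, and $[\tau_i,\tau_{i+1})$ is the $i$th \emph{stage}, called lower or upper according to the active barrier. Let $N_t$ be the number of stages whose regulator has increased by time $t$; a.s.\ it equals $\#\{i:\tau_i<t\}$. Put $J_t=1$ if stage $N_t$ is lower, $J_t=-1$ if it is upper, and $J_t=0$ if $N_t=0$. When $J_t\ne0$, let $Z_t$ be the distance from $Y_t$ to the barrier of stage $N_t$. We drop the index when $t=T$, and write $N^\n,J^\n$ for the skeleton. The last stage is cut at the horizon. Finally, $g_i$ is the time of the infimum of $X$ over stage $i$ if this stage is lower, and of the supremum otherwise. It is a.s.\ unique, and the extremum may be a left limit. Up to boundary effects, these are the $1$-extrema of Neveu and Pitman~\cite{np}.

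We write $\oX_t,\uX_t$ for the supremum and infimum over $[0,t]$, and $\oG_t,\uG_t$ for their times. The variable $e_a$ is exponential with mean $a$, the variable $\Upsilon$ is uniform on $[0,1]$, and both are independent of everything else. \emph{Time reversal} is the map $(X_s)_{s\le t}\mapsto(X_t-X_{(t-s)-})_{s\le t}$, which preserves the law.

\section{The main results}\label{sec:main}
In general there is no limit variable $V$. Its role is played by the error in the supremum over a randomly shifted grid:
\begin{equation}\label{eq:Vn}V^\n=\oX_1-\max_{i=0,\ldots,n-1}X_{(i+\Upsilon)/n}.\end{equation}
By time reversal, $X$ and $-X$ give the same law for $V^\n$. Define
\[\Gamma_1(v_1,\ldots,v_k)=\Big(\sum_{i\le k}v_i,\sum_{i<k}v_i\Big),\qquad
\Gamma_{-1}(v_1,\ldots,v_k)=\Big(\sum_{i<k}v_i,\sum_{i\le k}v_i\Big),\]
and $\Gamma_0=(0,0)$. We call $X$ \emph{regular} if it enters both $(0,\infty)$ and $(-\infty,0)$ immediately. The approximating errors $W_i=W_i^\n$ are defined as follows.
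\begin{itemize}
\item If $X$ is regular, $W_1,W_2,\ldots$ are independent copies of $V^\n$, independent of $X$.
\item Otherwise $W_i=|X^i_{\Upsilon_i/n}|$, where the $X^i$ are copies of $X$ and the $\Upsilon_i$ are uniform, all independent and independent of $X$. There are two exceptions: $\Upsilon_{i+1}$ is replaced by $1-\Upsilon_i$ if $g_{i+1}=g_i$, and $\Upsilon_N$ is replaced by $0$ if $g_N=T$.
\end{itemize}

\begin{theorem}\label{thm:all}
Let $T=1$. Almost surely $(N^\n,J^\n)=(N,J)$ for all large $n$. For every event $B\in\sigma(X)$,
\[\sup_{A}\Big|\p\big(B,\,(\Delta_L,\Delta_U)\in A\big)-\p\big(B,\,\Gamma_J(W_1,\ldots,W_N)\in A\big)\Big|\to0\qquad\text{as }n\to\infty,\]
where $A$ runs over the Borel subsets of $\mathbb R^2$. If $X$ is not regular, the total variation distance between the laws of $|X_{\Upsilon/n}|$ and $V^\n$ tends to $0$.
\end{theorem}

In particular, $\Delta$ is approximated by $JW_N$. The proof also shows that the error in the supremum on the unshifted grid, given that the supremum is interior, is close to $V^\n$ in total variation. So under~\eqref{eq:zoom} we have $V^\n/a_{1/n}\stackrel{d}{\to}V$ by~\cite{iv}, and we recover~\cite[Thm.~1]{ai}, including R\'enyi mixing. The two exceptions above are the events removed there by additional conditioning; the dependence caused by $g_{i+1}=g_i$ was noticed in the proof of that theorem.

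We turn to the accuracy of the approximation. For $t\in(0,1]$ let
\[u(t)=\exp\Big(-\int_t^1\p(X_s>0)\frac{\D s}{s}\Big),\qquad \hu(t)=\exp\Big(-\int_t^1\p(X_s<0)\frac{\D s}{s}\Big),\]
and put $r(t)=u(t)+\hu(t)$ and $r_n=r(1/n)$. Since $u(t)\hu(t)=t$, we have $r(t)\geq2\sqrt t$. By Rogozin's criterion~\cite[Ch.~VI]{bertoin}, $r_n\to0$ exactly when $X$ is regular. For $T\in h\mathbb N$ consider
\[d_n(x,T)=\sup_{j,y,A}\Big|\p(J=j,\,Z\le y,\,\Delta\in A)-\p(J=j,\,Z\le y)\,\p(jV^\n\in A)\Big|,\]
where $j=\pm1$, $y\in[0,1]$ and $A\subset\mathbb R$ is Borel. The value $y=1$ gives the total variation distance for the error. The other values of $y$ measure its dependence on the position.

\begin{theorem}\label{thm:rate}
Let $X$ be regular. There are positive constants $c,C,n_0$, depending only on the law of $X$, such that the following hold for every $x\in[0,1]$.
\begin{enumerate}
\item[(i)] $d_n(x,T)\geq c\,r_n$ for all $n\geq n_0$ and $T\geq1$.
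\item[(ii)] $\limsup_{T\to\infty}d_n(x,T)\le C r_n$ for all $n$.
\item[(iii)] Suppose that $\p(X_t>0)$ has a limit in $[0,1]$ as $t\downarrow0$. Then for all $n$ and $T\geq1$,
\[d_n(x,T)\le Cr_n,\qquad \p(J^\n\neq J)\le Cr_n.\]
Moreover, for $j=\pm1$ and $k\geq1$,
\begin{align*}\sup_A\Big|&\p\big(N=k,J=j,(\Delta_L,\Delta_U)\in A\big)\\
&-\p(N=k,J=j)\,\p\big(\Gamma_j(W_1,\ldots,W_k)\in A\big)\Big|\le C_kr_n,\end{align*}
where $C_k$ depends only on $k$ and the law of $X$.
\end{enumerate}
\end{theorem}

The hypothesis of (iii) follows from~\eqref{eq:zoom}, so (iii) covers every regular process considered in~\cite{ai}. It also holds for every symmetric $X$, whatever its L\'evy measure, and then $r_n=2n^{-1/2}$. A Brownian component gives $r_n\asymp n^{-1/2}$; see Section~\ref{sec:lower}. If $X$ is strictly $\alpha$-stable with $\rho=\p(X_1>0)\in(0,1)$, then $r_n=n^{-\rho}+n^{\rho-1}$. In this case $V^\n$ may be replaced by $n^{-1/\alpha}V$ (Proposition~\ref{prop:stable}), which gives the rate in the limit theorem of~\cite{ai} itself.

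\begin{remark}
Without regularity, the small-time behaviour of $X$ determines no rate. Let $X$ be a compound Poisson process with drift $-1$ and jumps distributed as $1+\chi$, $\chi>0$. Take $x=0$ and $T=1$. Suppose there is just one jump, that it falls after time $1/2$ in the second half of a grid cell, and that $\chi<h/2$. Then $J=-1$ and yet $\Delta>0$. This event has probability of order $\p(\chi<h/2)$, which can decay arbitrarily slowly.
\end{remark}

\begin{remark}
Two questions remain open. We do not know whether the limit assumption in (iii) can be dropped, as it can in steady state. Also, the proof of (i) uses small $y$, so we do not claim that $r_n$ is sharp for the marginal law of $\Delta$ or for the regulators.
\end{remark}

\section{Proof of Theorem~\ref{thm:all}}
We begin with a quantitative form of the pathwise decomposition in~\cite{ai}. Put $f=x+X$ and $R=U-L$, so that $R\le f\le R+1$. In a lower stage $R_t=\inf_{[\tau_i,t]}f$, and in an upper stage $R_t=\sup_{[\tau_i,t]}f-1$. Let $m_i$ be the extreme value of $f$ at $g_i$. The final value of $R$ in stage $i$ is $q_i=m_i$ if the stage is lower, and $q_i=m_i-1$ otherwise. Let
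\[V_i=\min\{|f_t-m_i|:\ t\in h\mathbb Z\text{ belongs to stage }i\},\]
with $\min\emptyset=\infty$ and $q_0=V_0=0$. Consider the conditions
\begin{align*}
({\rm A}_i)&\qquad V_{i-1}+V_i<|q_i-q_{i-1}|,\\
({\rm B}_i)&\qquad |f-m_{i-1}|\geq V_{i-1}\text{ throughout stage }i\quad(\text{void for }i=1).
\end{align*}
If $N=0$, then $N^\n=0$ and there is no error.

\begin{lemma}\label{lem:path}
If $({\rm A}_N)$ holds, then $J^\n=J$ and $\Delta=JV_N$. If $({\rm A}_i)$ and $({\rm B}_i)$ hold for all $i\le N$, then $N^\n=N$ and $(\Delta_L,\Delta_U)=\Gamma_J(V_1,\ldots,V_N)$. For $T=1$, all these conditions a.s.\ hold for large $n$.
\end{lemma}
\begin{proof}
At each grid time, $R^\n=U^\n-L^\n$ is updated by projection onto $[f-1,f]$. Suppose that stage $i$ is lower and that $({\rm A}_i)$ holds. Let $q=q_i+V_i$ be the least grid value of $f$ in this stage.

We claim that $R^\n>q$ on entering the stage. This is clear for $i=1$. For $i\geq2$, some grid time $t$ of stage $i-1$ satisfies $R^\n_t\geq f_t-1=q_{i-1}-V_{i-1}>q$, and $f\geq R\geq f_t-1$ for the rest of that stage. This proves the claim.

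Thus $R^\n$ stays above $q$ until the first grid time of stage $i$ with $f=q$, where it is pushed down to $q$. At later grid times of the stage we have $f-1\le R\le q\le f$, so it stays there. Upper stages are symmetric. Taking $i=N$ gives the first assertion.

Under all the conditions, $R^\n$ therefore enters a lower stage $i$ at $q_{i-1}-V_{i-1}$. During this stage $f-1$ exceeds neither that value, by $({\rm B}_i)$ or because $R\le0$ when $i=1$, nor any earlier value of $f$ in the stage. So only $L^\n$ increases, and its increment is $|q_i-q_{i-1}|-V_{i-1}-V_i$. Summing over the stages gives the second assertion.

Finally, $V_i\to0$ and $q_i\neq q_{i-1}$. In a lower stage $i\geq2$ we have $f<m_{i-1}-1/2$ on some interval $[\tau_i,\tau_i+\delta]$, and $f\le R_{\tau_i+\delta}+1<m_{i-1}$ afterwards. Hence all conditions hold eventually.
\end{proof}

Next we recall the splitting at the infimum; see~\cite{gp} and~\cite[Ch.~IV, VI]{bertoin}. Let $X$ be regular and observed on $[0,e_1]$. It is continuous at $\uG_{e_1}$, and its pieces before and after this time are independent. The first piece is built from a linear drift in local time and from the Poisson process of those excursions above the running infimum that are not interrupted by $e_1$, each taken with its final jump. The construction stops at an independent local time $\Lambda_-$, which we normalize to be standard exponential. Reading local time backwards from $\Lambda_-$ preserves the law of the Poisson process. Time reversal gives a similar description of the second piece. We use these facts in the following form.

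\smallskip
\noindent(P) \emph{There are Poisson processes $\mathcal P_\pm$ on $(0,\infty)$ and standard exponential variables $\Lambda_\pm$, all independent. The atoms of $\mathcal P_\pm$ in $(0,\Lambda_\pm)$ build the path to the right ($+$) and to the left ($-$) of its infimum, moving outwards. The atoms in $(0,l]$ build a stretch of positive duration whose outer end lies at height $H^\pm_l$ above the infimum, where $H^\pm$ is a subordinator. Beyond this stretch the path stays at or above that height.}
\smallskip

Extend $X$ to negative times and fix an interval $[a,b]$. If $X$ is regular, let $g$ be the time of its infimum over $[a,b]$. Otherwise assume, by symmetry, that $X$ does not enter $(0,\infty)$ immediately, and let $g$ be the first time after $a$ of an upward jump exceeding a fixed positive size. The \emph{picture} at $g$ is $\xi_t=X_{g+t}-X_g$ for $t\geq0$ and $\xi_t=X_{g+t}-X_{g-}$ for $t<0$. Write $\xi|_\delta$ for its restriction to $[-\delta,\delta]$, and put $\Theta_n=\lceil ng\rceil-ng$. In the regular case let $\xi^0$ be the picture at the infimum over $[a,a+e_1]$. Otherwise let $\xi^0$ be a two-sided copy of $X$.

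\begin{lemma}\label{lem:germ}
Let $\delta_n\downarrow0$, and let $\Phi$ be an integrable functional of $X$ that vanishes outside $\{a<g<b\}$. Then, uniformly over measurable $k$ with $|k|\le1$,
\[\e\big[\Phi\,k(\Theta_n,\xi|_{\delta_n})\big]-\e\Phi\;\e k(\Upsilon,\xi^0|_{\delta_n})\to0.\]
\end{lemma}
\begin{proof}
The shifts $X\mapsto X_{s+\cdot}-X_s$ preserve $\p$ and act continuously on $L^1$. On $\{a<g<b\}$, a sufficiently small shift leaves $\xi$ unchanged and replaces $g$ by $g-s$. Shifting by $s=\Upsilon/n$, we may therefore replace $\Theta_n$ by an independent uniform variable, at a cost that tends to $0$ uniformly in~$k$.

Let $X$ be regular. On $\{a<g<b\}$, the event $E$ that $g$ is the time of the infimum over $[a,a+e_1]$ has positive probability given $X$. So we may replace $(\Phi,\xi)$ by $(\Phi',\xi^0)$, where $\Phi'=\Phi1_E/\p(E|X)$. The field $\bigcap_\delta\sigma(\xi^0|_\delta)$ is trivial, by (P) and the zero--one law for $\mathcal P_\pm$ at $0$; this fact goes back to Millar~\cite{millar}. By reverse martingale convergence, $\e(\Phi'\mid\xi^0|_{\delta_n})\to\e\Phi$ in $L^1$, and the claim follows.

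In the other case, $\xi$ coincides near $0$ with a two-sided copy of $X$ independent of $g$. Blumenthal's law then gives the same conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:path} it suffices to compare $(V_i)_{i\le N}$ with $(W_i)_{i\le N}$. If $g_N=1$, then $V_N=0$. Every other $g_i$ is the time of a strict local extremum inside $(0,1)$. Hence, if $\delta_n\downarrow0$ slowly enough, with probability tending to one $V_i$ is the least value of $|f-m_i|$ over the grid points within $\delta_n$ of~$g_i$.

If $X$ does not enter $(0,\infty)$ immediately, its running supremum grows by jumps only. So local suprema are attained at upward jumps, and by time reversal local infima are left limits at upward jumps.

Split $B$ into countably many parts. On each part we fix $N$, $J$ and the coincidences among $g_1,\ldots,g_N,1$. We also fix disjoint rational intervals, and jump thresholds if needed, for which the distinct times $g_i<1$ are the times $g$ of Lemma~\ref{lem:germ} or of its version for suprema. It is enough to treat one part. Its indicator is an $L^1$-limit of linear combinations of products, with one factor depending on the increments in each interval and one on the remaining increments. By independence, Lemma~\ref{lem:germ} holds jointly for all the intervals, with independent pairs $(\Upsilon,\xi^0)$.

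In the regular case the same lemma applies to~\eqref{eq:Vn}, where the phase is already uniform, and this finishes the proof.

In the other case, only grid points after the jump compete at a supremum. From the first of them, $\xi^0$ does not rise for a positive time whose law does not depend on~$n$. So the error is $|\xi^0_{\Upsilon/n}|$ with probability tending to one. At an infimum it is likewise $|\xi^0_{-(1-\Upsilon)/n}|$. This is the joint law of the $W_i$. The same reasoning applies to~\eqref{eq:Vn}, with Blumenthal's law at time $0$ on $\{\oG_1=0\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}
In this section $X$ is regular. The constants $c,C$ depend only on its law and on the integer $m$, where one is present. At a fixed time $t>0$, a.s.\ $X_t$ is not an extreme value of $X$ over any interval $[s,t]$ with $s<t$. Hence $Y_t\in(0,1)$ a.s.

The support of $X_t$ is unbounded in both directions~\cite[Thm.~24.7]{sato}. A rise and a fall, each exceeding $1$, force a switch. So, given the past at any stopping time,
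\begin{equation}\label{eq:exp}\p(\text{at most $m$ switches in the next $b$ time units})\le C\ee^{-cb}.\end{equation}

By the Wiener--Hopf factorization~\cite[Thm.~VI.5]{bertoin}, $(\oG_{e_a},\oX_{e_a})$ is infinitely divisible with no drift and with L\'evy measure $t^{-1}\ee^{-t/a}\p(X_t\in\D y)\D t$ on $(0,\infty)^2$. Thus $\e\exp(-\oG_{e_a}/s)\asymp u(s)/u(a)$ for $0<s\le a\le1$. Since $\oG_t$ is non-decreasing in $t$,
\begin{equation}\label{eq:G}
\p(\oG_a\le s)\le\frac1a\int_0^a\p(\oG_t\le s)\D t\le\ee\,\p(\oG_{e_a}\le s)\le C\frac{u(s)}{u(a)}.
\end{equation}
The same holds for $\uG$ and $\hu$. The strong Markov property at the passage above $y$ gives
\begin{equation}\label{eq:pass}
\p(\oX_h>y)\,\p(\uX_{e_a}\geq-y)\le\ee\,\p(\uG_{e_a}\le h),\qquad a\geq h.
\end{equation}
We put $p(a)=u(h)/u(a)+\hu(h)/\hu(a)$, so that $p(1)=r_n$.

\subsection{Valleys}
Let $\p_T$ be the law of $(X_t)_{t\le T}$, and let $\M=\int_0^\infty\p_T\,\D T$, a measure on paths of finite duration. Paths are concatenated, and inserted into one another, by joining their increments. A \emph{window} is a closed time interval of length $h$. It contains a point of every grid with step~$h$. We write $\osc v=\sup v-\inf v$.

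\begin{lemma}\label{lem:valley}
For every $n$ there is a measure $\nu$ of mass at most $1$ on paths $v=(v_s)_{s\le S}$, called valleys, with the following properties.
\begin{enumerate}
\item[(a)] Inserting $v$ into $\omega$ at the time of the infimum of $\omega$ maps $\nu\otimes\M$ to a measure bounded by $\M$.
\item[(b)] Almost every $v$ has a window on which $v\le v_0\wedge v_S$.
\item[(c)] $\int\ee^{-S/a}\D\nu\geq1-Cp(a)$ for $a\in[h,1]$.
\item[(d)] $\nu(S\le1,\ \osc v>1)\le Cr_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z>0$ be a median of $\oX_h$. Let $\mathcal R_0$ be the set of finite paths that have a window on which they lie at least $z$ below both their initial and their final value. We first show that
\begin{equation}\label{eq:R0}\p\big((X_t)_{t\le e_a}\notin\mathcal R_0\big)\le Cp(a),\qquad a\in[h,1].\end{equation}
If each endpoint has such a window, then one of the two windows serves for both. By time reversal and symmetry, it is thus enough to bound the probability $\pi$ that no window in $[0,e_a]$ has $X\le-z$ throughout.

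Let $\theta$ be the passage time below $-2z$, and let $\theta'$ be the first time after $\theta+h$ that $X<X_\theta$. By the Markov property, \eqref{eq:pass} and~\eqref{eq:G},
\[\p(e_a\le\theta)\le4\,\p(\uX_{e_a}\geq-z/2)\le Cp(a),\qquad
\p(\theta<e_a\le\theta')\le\p(\uG_{e_a}\le h)\le Cp(a).\]
The window $[\theta,\theta+h]$ fails with probability at most $1/2$, and at $\theta'$ the process restarts from a negative level. Hence $\pi\le Cp(a)+\pi/2$, which proves~\eqref{eq:R0}.

Now use (P). For $y>0$ let $\ell_\pm(y)=\inf\{l:H^\pm_l>y\}$, and let $v(y)$ be the path built from the atoms of $\mathcal P_\pm$ in $(0,\ell_\pm(y)]$. Let $y^*$ be the least positive multiple $y$ of $z/2$ such that $v(y)$ stays within $y$ of its infimum on some window. It is a.s.\ finite. Put
\[v=v(y^*),\qquad\ell_\pm=\ell_\pm(y^*),\qquad\mathcal R=\{\ell_+<\Lambda_+,\ \ell_-<\Lambda_-\}.\]
Both ends of $v$ have height at least $y^*$, which gives (b).

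If the killed path belongs to $\mathcal R_0$, then $\mathcal R$ occurs. Indeed, some multiple $y$ of $z/2$ exceeds the heights on the window and is less than the heights of both endpoints. Then $\ell_\pm(y)<\Lambda_\pm$ and the window lies within $v(y)$, so $y^*\le y$.

The event $\{y^*=y\}$ is determined by $\mathcal P_\pm$ up to the stopping times $\ell_\pm(y)$. Apply the strong Markov property and the lack of memory of $\Lambda_\pm$, and sum over $y$. We find that, given $\mathcal R$ and $v$, the path with $v$ cut out has the law of $(X_t)_{t\le e_1}$. Inserting $v$ at its infimum restores the original path. Define
\[\nu(\D v)=\ee^{S}\,\p(v\in\D v,\ \mathcal R).\]
The law of the killed path is $\M$ weighted by $\exp(-\text{duration})$, and durations add. So the image of $\nu\otimes\M$ lies between $1_{\mathcal R_0}\M$ and $\M$, which proves (a). Integrating $a^{-1}\exp(-\text{duration}/a)$ gives
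\[\p\big((X_t)_{t\le e_a}\in\mathcal R_0\big)\le\int\ee^{-S/a}\D\nu\le1,\qquad a>0.\]
This proves (c), and letting $a\to\infty$ bounds the mass of $\nu$.

For (d), let $K^\pm_l$ be $H^\pm_l$ with its jumps truncated at $1$, plus the number of atoms in $(0,l]$ whose oscillation exceeds $1/2$. This is a subordinator with finite mean. If $\osc v>1$, then $K^\pm_{\ell_\pm}\geq1/2$ for one of the signs. Given $\mathcal P_\mp$, the variable $\ell_\pm$ is a stopping time for $\mathcal P_\pm$. Wald's identity gives
\[\e K^\pm_{\ell_\pm\wedge\Lambda_\pm}\le C\,\e(\ell_\pm\wedge\Lambda_\pm)=C\,\p(\Lambda_\pm\le\ell_\pm)\le C\,\p(\mathcal R^c)\le Cr_n,\]
and Markov's inequality finishes the proof.
\end{proof}

A \emph{peak} is a time-reversed valley. Peaks have the same properties with respect to the supremum.

\subsection{Insertion at the turning points}
Take a finite path whose stage $i\le N$ is lower, and insert at $g_i$ a valley with $\osc v\le1$. The new reflected process $\widetilde Y$ runs through the valley with no push from above, and leaves it at height $v_S-\inf v$. Identify the times after the valley with the original times after $g_i$. Reflection is monotone in the initial position, so $\widetilde Y\geq Y>0$ until $\tau_{i+1}$, and $\widetilde Y=Y$ from $\tau_{i+1}$ on. This has three consequences.
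\begin{enumerate}
\item[(I1)] The time $\tau_i$, the other times $g_l$, and the switches $\tau_l$ with $l\geq i+2$ are preserved. If $i<N$, so are $N$ and $Z$. If $i=N$, then either $N$ grows by one, or $N$ is unchanged and $Z$ grows.
\item[(I2)] The gap $|q_i-q_{i-1}|$ grows by $v_0-\inf v$. If $i<N$, the gap $|q_{i+1}-q_i|$ grows by $v_S-\inf v$.
\item[(I3)] The valley lies in stage $i$. Outside the valley, during stages $i$ and $i+1$, the new path is at least $v_0\wedge v_S-\inf v$ above the bottom of the valley.
\end{enumerate}
By Lemma~\ref{lem:valley}(b) and (I3), the new $V_i$ is attained inside the valley and is at most $v_0\wedge v_S-\inf v$, and $({\rm B}_{i+1})$ holds. Peaks in upper stages behave symmetrically. Insertions in different stages commute, so any given one may be regarded as the last. By (I2), $({\rm A}_i)$ holds once stages $i-1$ and $i$ have both received an insertion. For $i=1$, an insertion in stage $1$ suffices.

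Fix $m\geq1$ and $T\geq1$. Let $\Q$ be the product of $\p$ and of $m$ measures, alternately for peaks and valleys and ending with a valley, each restricted to $\{\osc v\le1,\ S\le1/(2m)\}$. Let $\Sigma\le1/2$ be the total duration of these $m$ pieces. For $k\geq m$, on the event that $N_{T-\Sigma}\geq k$ and stage $k$ is lower, define $\widetilde X^k$ by inserting the pieces into $(X_s)_{s\le T-\Sigma}$ at its times $g_{k-m+1},\ldots,g_k$.

\begin{lemma}\label{lem:dom}
The law of $\widetilde X^k$ under $\Q$, restricted to this event, is bounded by $\p_T$.
\end{lemma}
\begin{proof}
We first show that a single insertion at $g_i$, on paths with $N\geq i$, maps $\M$ to a measure bounded by $\M$. By (I1), the sets $\{N\in\{i,i+1\}\}$ and $\{N\geq i+2\}$ are each mapped into themselves, so we may treat them separately. Let stage $i$ be lower. By the strong Markov property, an $\M$-path that outlives $\tau_i$ is the process stopped at $\tau_i$, followed by an independent $\M$-path.

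On the first set, $g_i$ is the time of the overall infimum of this second part, and Lemma~\ref{lem:valley}(a) applies.

On the second set, mark a time $b$ with density
\[\chi=1_{\{g_{i+1}<b<\tau_{i+2}\}}/(\tau_{i+2}-g_{i+1}).\]
Cutting at $b$ identifies $\M(\D\omega)\D b$ with $\M\otimes\M$. So the marked path consists of the stopped process and two $\M$-paths, weighted by $\chi$. When $\chi>0$, the time $g_i$ is that of the infimum of the middle part, and by (I1) the insertion does not change $\chi$. Apply Lemma~\ref{lem:valley}(a) to the middle part and integrate out the mark.

Iterating $m$ times and disintegrating by duration proves the lemma for almost every~$T$. For any other $T$, take good values $T_l\downarrow T$. Almost surely there is no push near $T-\Sigma$. So for large $l$ the path built for $T_l$ extends the one built for $T$, and Fatou's lemma applies.
\end{proof}

The last step applies equally to insertion at the overall infimum. Let $\lambda$ be the law, under $\nu(\,\cdot\,;S\le1/2)$, of the error in $\inf v$ on a uniformly shifted grid. Using Lemma~\ref{lem:valley}(b),(c) we obtain, for every $T\geq1$,
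\begin{equation}\label{eq:lambda}
\p\Big(\min_{t\in h(\Upsilon+\mathbb Z)\cap[0,T]}X_t-\uX_T\in\cdot\Big)\geq\lambda,\qquad\lambda(\mathbb R)\geq1-Cr_n.
\end{equation}
In particular, $\lambda$ is within $Cr_n$ of the law of $V^\n$ in total variation.

\subsection{A general upper bound}
For $y\in[0,1]$ put
\[E^k_t=\{J_t=1,\ N_t=k,\ Z_t\le y\},\qquad
\bar E^k_t=\{\text{stage $k$ is lower},\ N_t\in\{k,k+1\}\}\setminus E^k_t.\]
For a lower stage $k$ let $\sigma_k=\tau_{k+1}\wedge\inf\{s>\tau_k:X_s-X_{\tau_k}>y\}$. Let $\mu$ and $\mu_y$ be the mean measures of the points $\tau_k$ and $\sigma_k$, respectively. Given the first barrier, the durations of the stages are positive and independent, with alternating laws. So both measures are bounded on unit intervals, uniformly in $x$ and $y$.

Reversing time on $[\tau_k,t]$ preserves the largest rise of the path there, and turns $X_t-\inf_{[\tau_k,t]}X$ into $\sup_{[\tau_k,t]}X-X_{\tau_k}$. Therefore
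\begin{equation}\label{eq:rev}
\begin{aligned}
\p(E^k_t)&=\p(\text{stage $k$ is lower},\ \tau_k<t\le\sigma_k),\\
\p(\bar E^k_t)&=\p(\text{stage $k$ is lower},\ \sigma_k<t\le\tau_{k+2}).
\end{aligned}
\end{equation}
Define the subadditive function
\[w(s)=\sup\big\{(\mu+\mu_y)[a,a+s]:\ a\geq T/4,\ y\in[0,1]\big\}.\]
By~\eqref{eq:rev}, for $t\geq T/4$,
\begin{equation}\label{eq:shift}
\sum_k|\p(E^k_{t+s})-\p(E^k_t)|\le w(s),\qquad\sum_k|\p(\bar E^k_{t+s})-\p(\bar E^k_t)|\le w(s).
\end{equation}

Consider also the non-increasing function
\[\varphi(a)=\p(\oG_a\le h)+\p(\uG_a\le h)+1-\nu(S\le a).\]
By~\eqref{eq:G} and Lemma~\ref{lem:valley}(c),
\begin{equation}\label{eq:phi}\varphi(a)\le\frac1a\int_0^a\varphi(s)\D s\le Cp(a),\qquad a\in[h,1].\end{equation}
In particular, $\varphi(a)\le Cr_n/a$ for all $a\le1$. All our errors will be bounded in terms of
\[\ep=r_n+\int_{(0,1]}w\,|\D\varphi|.\]
Clearly $\int_{S\le1}w(S)\D\nu\le\ep$. Since $\varphi(h)\geq1$, we also have $w(h)\le C\ep$. Finally, with $\psi(b)=(\varphi(b\wedge1)+r_n)\ee^{-cb}$,
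\begin{equation}\label{eq:conv}
\int_{[0,t]}\psi(t-a)\,(\mu+\mu_y)(\D a)\le C\ep,\qquad t\in[T-1/2,T].
\end{equation}
This follows from Fubini's theorem where $t-a\le1/4$, and from $\varphi(1/4)\le Cr_n$ elsewhere.

\begin{lemma}\label{lem:phase}
Let $t\in[T-1/2,T]$. Let $\pi_k$ be the law of $(g_{k-m+1},\ldots,g_k)$ modulo $h$ on the event $E^k_t$, the horizon being $t$. Then, in total variation,
\[\sum_{k\geq m}\big\|\pi_k-\p(E^k_t)\,{\rm Unif}\big\|\le C\ep.\]
\end{lemma}
\begin{proof}
We first bound the probabilities of three bad events. Let $\zeta=X_t-\inf_{[t,t+h]}X$. We claim that
\begin{equation}\label{eq:cross}\p(J_t=1,\ y<Y_t\le y+\zeta)\le C\ep,\qquad y\in[0,1].\end{equation}
Reverse the last stage as in~\eqref{eq:rev}. The resulting event implies that, for some $k$, we have $\sigma_k\le t$, there is no switch in $(\sigma_k,t)$, and $X-X_{\sigma_k}\le\zeta$ on $[\sigma_k,t]$. The variable $\zeta$ is independent of the path up to time $t$ and is distributed as $\oX_h-X_h$. For such a variable,
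\[\p(\oX_b\le\zeta)=\p(\oG_{h+b}\le h)\le\varphi(b).\]
Now~\eqref{eq:cross} follows from the strong Markov property at $\sigma_k$, \eqref{eq:exp} and~\eqref{eq:conv}.

Take $y=0$ in~\eqref{eq:cross} and in its mirror image; both then involve only $\mu$. Adding the probability of a switch, which is at most $w(h)$, gives
\begin{equation}\label{eq:bad1}\p(\text{there is a push in }[t,t+h])\le C\ep.\end{equation}
For $s\le h$, \eqref{eq:cross} and~\eqref{eq:bad1} yield $\sum_k\p(E^k_{t+s}\setminus E^k_t)\le C\ep$. By~\eqref{eq:shift}, also
\begin{equation}\label{eq:bad2}\sum_k\p(E^k_t\setminus E^k_{t+s})\le C\ep.\end{equation}

Let $D=\inf\{s:X_s-\uX_s>1\}$, which is distributed as the duration of a lower stage. The Markov property at $D$ gives
\[\ee^{-1}\p(D\le1,\ \uG_D\le h)\,\p(\uX_{e_1}>-1)\le\p(\uG_{e_1}\le h).\]
Hence $\p(\uG_{D\wedge b}\le h)\le\varphi(b)+Cr_n$ for $b\le1$, and similarly for upper stages. Conditioning at $\tau_i$ and using~\eqref{eq:exp} and~\eqref{eq:conv}, we get
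\begin{equation}\label{eq:bad3}\sum_{i\geq1}\p(N_t=i+j,\ g_i\le\tau_i+h)\le C\ep,\qquad0\le j<m.\end{equation}

Fix $j<m$ and $s\le h$, and let $i=k-j$. Deleting the increments on $(\tau_i,\tau_i+s]$ produces a process $X'$ with the law of $X$. Suppose that $E^k_t$ occurs, and that none of the events in \eqref{eq:bad1}--\eqref{eq:bad3} does. The reflected process restarted from its barrier at time $\tau_i+s$ lies between this barrier and $Y$, and it merges with $Y$ by time $g_i$. Thus $X'\in E^k_t$, with $g_i,\ldots,g_k$ reduced by $s$ and the earlier $g_l$ unchanged.

It follows that $\pi_k$ dominates its translate by $-s$ in the last $j+1$ coordinates, up to a defect whose sum over $k$ is at most $C\ep$. The two measures have equal mass, so the same bound holds for their distance. Every translation of the torus is a composition of $m$ translations of this form. Averaging over all translations proves the lemma.
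\end{proof}

Let $\mathcal G$ be the event that $({\rm A}_i)$ and $({\rm B}_i)$ hold for $N-m+2\le i\le N$, and also for $i=1$ if $N=m$.

\begin{proposition}\label{prop:main}
For every $K\subset\{m,m+1,\ldots\}$ and every Borel set $A\subset\mathbb R^m$,
\[\sum_{k\in K}\p\big(E^k_T\cap\mathcal G,\ (V_{k-m+1},\ldots,V_k)\in A\big)\geq\sum_{k\in K}\p(E^k_T)\,\p\big((W_1,\ldots,W_m)\in A\big)-C\ep.\]
\end{proposition}
\begin{proof}
Write $t=T-\Sigma$. By Lemma~\ref{lem:valley}, the mass of $\Q$ is at least $1-Cr_n$. By subadditivity, $\int w(\Sigma)\D\Q\le m\ep$.

According to (I1), the insertion maps $\bar E^k_t$ into $\bar E^k_T$, and $E^k_t$ into $E^k_T\cup\bar E^k_T$. The image of $\bar E^k_t$ already fills almost all of $\bar E^k_T$. Indeed, Lemma~\ref{lem:dom} and~\eqref{eq:shift} give
\[\sum_{k\geq m}\Q\big(X\in E^k_t,\ \widetilde X^k\notin E^k_T\big)\le\sum_{k\geq m}\big(\p(\bar E^k_T)-\Q(X\in\bar E^k_t)\big)\le C\ep.\]

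If $X\in E^k_t$ and $\widetilde X^k\in E^k_T$, then $\widetilde X^k\in\mathcal G$, and its last $m$ variables $V_i$ are the grid errors within the inserted pieces. By Lemma~\ref{lem:dom}, the left side of the claim is therefore at least
\[\sum_{k\in K}\Q\big(X\in E^k_t,\ \text{the vector of these errors lies in }A\big)-C\ep.\]
Given the pieces, their starting times are $g_{k-m+1},\ldots,g_k$ translated by constants. By Lemma~\ref{lem:phase}, at cost $C\ep$ we may give the pieces independent uniformly shifted grids. At the same cost, \eqref{eq:shift} replaces $\p(E^k_t)$ by $\p(E^k_T)$. The errors now have a product law. By~\eqref{eq:lambda} and Lemma~\ref{lem:valley}, each factor is within $Cr_n$ of the law of $V^\n$.
\end{proof}

Use the proposition with $(m,K)=(1,\{1\})$ and with $(m,K)=(2,\{2,3,\ldots\})$. Lemma~\ref{lem:path} gives
\[\p(J=J^\n=1,\ Z\le y,\ \Delta\in A)\geq\p(J=1,\ Z\le y)\,\p(V^\n\in A)-C\ep.\]
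Passing to the complement of $A$ gives the opposite inequality, with or without the condition $J^\n=1$. The choice $(m,K)=(k,\{k\})$ and $y=1$ treats the regulators in the same way. The case $J=-1$ follows by considering $-X$. So parts (ii) and (iii) reduce to bounding $\ep$ by $Cr_n$.

\subsection{Proof of (ii) and (iii)}
In a lower stage, $\eta=\sigma_k-\tau_k$ is independent of $\tau_k$ and stochastically bounded by $D$. The durations of the stages have no atoms. So Blackwell's renewal theorem gives $\limsup_{a\to\infty}\mu[a,a+s]\le Cs$. For $a\geq T/4$,
\[\mu_y[a,a+s]\le\sup_{a'\geq T/8}\mu[a',a'+s]+C\,\p(D>T/8).\]
Hence $\limsup_{T\to\infty}w(s)\le Cs$. Since $w$ is bounded on $(0,1]$, \eqref{eq:phi} yields
\[\limsup_{T\to\infty}\ep\le r_n+C\int_0^1\varphi(s)\D s\le Cr_n,\]
which proves (ii). For finite horizons we need the following estimate.

\begin{lemma}\label{lem:time}
Suppose that $\p(X_t>0)\to\rho\in[0,1]$ as $t\downarrow0$. There is $\gamma>0$ such that, for reflection in any interval of width $b\geq1$ and for any starting point,
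\[\p(\text{there is a switch in }[t,t+s])\le Cr(s)^{1+\gamma},\qquad t\geq1/8,\quad s\le1.\]
\end{lemma}
\begin{proof}
We may assume that $\rho\le1/2$ and that $s$ is small. Then $\p(X_v<0)\geq c$ for $0<v\le1$. The functions $u$ and $r$ are regularly varying at $0$ with index $\rho$, and $\hu$ with index $1-\rho$. Put
\[\theta=s\,r(s)^{-3/2},\qquad a=r(s)^{1/60}.\]
Then $s\le\theta\le r(s)^{1/2}$, and Potter's bound~\cite[Thm.~1.5.6]{bgt} gives
\[r(\theta)\le Cr(s)(\theta/s)^{3/5}=Cr(s)^{1/10}.\]
Let $4z$ be a median of $\sup_{v\le\theta}|X_v|$. Splitting $[0,\theta]$ into blocks of length $s$ shows that $\p(\sup_{v\le s}|X_v|>8z)\le Cs/\theta$.

Let $Q_v(l)=\sup_y\p(X_v\in[y,y+l])$. We claim that
\begin{equation}\label{eq:Q}Q_a(8z)\le C\sqrt{u(\theta)/a}.\end{equation}
The Kolmogorov--Rogozin inequality~\cite[Ch.~2]{petrov} gives, for $v\le a$,
\[Q_a(8z)\le C\big((a/v)(1-Q_v(z/2))\big)^{-1/2}.\]
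By Etemadi's maximal inequality, $\p(|X_v|\geq z)\geq1/7$ for some $v\le\theta$. If $\p(X_v\geq z)\geq1/14$, then $1-Q_v(z/2)\geq c$, and~\eqref{eq:Q} follows because $\theta\le u(\theta)$.

Otherwise $\p(X_v\le-z)\geq1/14$. Then, for all $v'\in[\theta,1]$, we have $\p(X_{v'}\le-z)\geq c$, and so $1-Q_{v'}(z/2)\geq c\,\p(X_{v'}>0)$. Let $\theta'=\ee\,u(\theta)$, which lies in $[\theta,a]$. Since $u(\theta')\geq\theta'$,
\[\int_\theta^{\theta'}\p(X_{v'}>0)\frac{\D v'}{v'}=\log\frac{u(\theta')}{u(\theta)}\geq1.\]
So $\p(X_{v'}>0)/v'\geq1/\theta'$ for some $v'\in[\theta,\theta']$, and~\eqref{eq:Q} follows again.

Outside an event of probability $O(s)$, the oscillation of $X$ on $[t,t+s]$ is at most $1/4$. Suppose this is so, and that the first switch in this interval is to the upper barrier. Then $Y_t+\zeta\geq b$, where now $\zeta=\sup_{[t,t+s]}X-X_t\le1/4$. Since $Y\le b$, we have $X\le X_t+\zeta$ from the last push before $t$ (or from time $0$) up to $t$. By time reversal,
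\[\p(X\le X_t+\zeta\text{ on }[t-v,t])=\p(\uG_{v+s}\le s)\le\p(\uG_v\le s).\]

Suppose first that there is no push in $(t-2a,t]$. Then $X_{t-a}-X_{t-2a}$ must lie in an interval of length $\zeta$, determined by $Y_{t-2a}$ and the increments after $t-a$. By~\eqref{eq:G} and~\eqref{eq:Q}, this case has probability at most
\[\p(\uG_a\le s)\,Q_a(8z)+Cs/\theta\le Cr(s)a^{-3/2}r(\theta)^{1/2}+Cr(s)^{3/2}\le Cr(s)^{1+1/40}.\]

Otherwise the last push lies in $(t-2a,t]$ and is at the lower barrier. The process reversed at $t$ then leaves $[-\zeta,1/2]$ upwards by time $2a$. Apply Dynkin's formula to a non-negative $C_b^2$ function that vanishes at $0$ and equals $1$ on $[1/2,\infty)$. It bounds this probability by $C$ times the mean of the exit time capped at $2a$, and hence by
\[C\int_0^{2a}\p(\uG_v\le s)\D v\le Ca\,\hu(s)/\hu(a)=C\hu(s)u(a).\]

For a switch to the lower barrier the first bound is the same, and the second becomes $Cu(s)\hu(a)\le Cr(s)a^{1/3}$. If $\rho=1/2$, then also $\hu(s)u(a)\le Cr(s)a^{1/3}$. If $\rho<1/2$, then $\hu(s)\le Cr(s)^{1+\gamma}$ for small $\gamma>0$. This completes the proof.
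\end{proof}

By the strong Markov property at the first switch in the interval, the lemma gives $\mu[t,t+s]\le Cr(s)^{1+\gamma}$ for $t\geq1/8$. The same bound holds for $\p(\eta\in[t,t+s])$. Indeed, $\eta$ is either the duration of the stage or the exit time of $X_{\tau_k+\cdot}-X_{\tau_k}$ from $[-1,y]$, and both are switches for suitable reflected processes. If $\tau_k+\eta\geq1/4$, then one of these two independent terms is at least $1/8$. It follows that $w(s)\le Cr(s)^{1+\gamma}$, uniformly in $x$ and $T\geq1$.

Moreover, $\varphi(a)\le Cr_n\,r(a)^{-1-\gamma/2}$ on $(0,1]$. This is trivial for $a\le h$. For $a\geq h$ use~\eqref{eq:phi} and regular variation. If $\rho\ne1/2$, then $p(a)\le Cr(h)/r(a)$. If $\rho=1/2$, then $u(a)\wedge\hu(a)\geq c\,r(a)^{1+\gamma/2}$. Consequently
\[\ep\le r_n+C\int_0^1\varphi\,\D(r^{1+\gamma})\le r_n+Cr_n\int_0^1r(a)^{\gamma/2-1}\D r(a)\le Cr_n,\]
and (iii) is proved.

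\subsection{Proof of (i)}\label{sec:lower}
Let $F(y)=\p(\oX_{e_1}\le y)$ and $\hF(y)=\p(-\uX_{e_1}\le y)$. By regularity these functions are continuous and vanish at $0$. For large $n$ choose $y\le1/2$ with $F(y)\hF(y)=h/(2\ee)$. Proposition~\ref{prop:size} below gives $\p(V^\n>y)\geq1/2$. On $\{J=1\}$, however, $\Delta\le Y_T=Z$. Taking $A=(y,\infty)$ we obtain
\begin{equation}\label{eq:low}d_n(x,T)\geq\tfrac12\,\p(J=1,\ Z\le y).\end{equation}

We next show that $F(y)\geq c\,u(h)$. Exponential tilting in the Wiener--Hopf formula gives
\[F(y)\geq\e\big[\ee^{-n\oG_{e_1}};\,\oX_{e_1}\le y\big]=\e\ee^{-n\oG_{e_1}}\;\p(\oX_{e_{1/(n+1)}}\le y)\geq c\,u(h)\,\p(\oX_h\le y).\]
This suffices if $\p(\oX_h\le y)\geq1/2$. Otherwise~\eqref{eq:pass} gives $\hF(y)\le C\hu(h)$, and so $F(y)\geq ch/\hu(h)=c\,u(h)$.

Consider now the excursions of $\oX-X$, all of which start continuously. Call an excursion \emph{good} if it lasts longer than $b$ and stays below $1/2$ up to time $b$. Fix $b\le1$ so that good excursions have positive measure. Call an excursion \emph{big} if it lasts longer than $b$, or exceeds $1/2$, or contains a point of an independent unit rate Poisson process whose first point is $e_1$. Big excursions have finite measure.

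The first big excursion is independent of the level at which it starts, and this level is at most $\oX_{e_1}$. So with probability at least $cF(y)$ it is good and starts at or below $y$. In that case $-1/2\le X\le y$ on $[0,b]$. This shows that $\p(\eta\geq b)\geq cF(y)$.

A lower stage starts in $(T-b,T)$ with probability at least $\p(X_{b/3}>1)\p(X_{b/3}<-1)>0$. By~\eqref{eq:rev} and~\eqref{eq:low}, $d_n(x,T)\geq c\,u(h)$. The upper barrier gives $d_n(x,T)\geq c\,\hu(h)$ in the same way. This proves (i), and Theorem~\ref{thm:rate}.\qed

\medskip
The argument, with a smaller constant, works for any law within total variation distance $1/4$ of that of $V^\n$. Note also that a Brownian component gives both ladder height processes a positive drift. Then $F(y)\asymp\hF(y)\asymp y$, so $y\asymp\sqrt h$ above, and $r_n\le C(F(y)+\hF(y))\le Cn^{-1/2}$.

\section{On the distribution of $V^\n$}\label{sec:V}
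If $X$ is not regular, Theorem~\ref{thm:all} reduces $V^\n$ to $|X_{\Upsilon/n}|$. We therefore keep $X$ regular. Let $M_t$ be the number of points of $h(\Upsilon+\mathbb Z)\cap[0,t]$ at which $X\le\uX_t+y$, so that $\p(V^\n\le y)=\p(M_1\geq1)$.

Bertoin~\cite[Thm.~3.1]{split} showed that the post-infimum and reversed pre-infimum paths on $[0,t]$ are jointly distributed, up to sign, as the two paths obtained by juxtaposing the excursions of $X$ in the two half lines up to time $t$. These two paths are simply prolonged as $t$ grows. Hence $M_t$ is stochastically increasing in $t$. The use of this representation for discretization errors is due to~\cite{bi}.

\begin{proposition}\label{prop:size}
For all $n$ and $y>0$,
\[\p(V^\n>y)\le\p(\oX_h-\uX_h>y),\qquad\p(V^\n\le y)\le\ee\,nF(y)\hF(y).\]
\end{proposition}
\begin{proof}
The first bound follows from $\p(M_1=0)\le\p(M_h=0)$. By the Markov property and time reversal, $\e M_t=n\int_0^t\p(\oX_s\le y)\p(-\uX_{t-s}\le y)\D s$. Thus, for every $a>0$,
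\begin{equation}\label{eq:EM}\e M_1\le\ee^{1/a}\,\e M_{e_a}=\ee^{1/a}an\,\p(\oX_{e_a}\le y)\,\p(-\uX_{e_a}\le y).\end{equation}
Take $a=1$.
\end{proof}

For instance, let $H(y)=\sigma^2/y^2+\int(1\wedge z^2/y^2)\Pi(\D z)$, where $\sigma^2$ is the Gaussian coefficient and $\Pi$ the L\'evy measure. Then $F\hF\le C/H$ by~\cite[Lem.~1]{grzywny}. For symmetric $X$, Pruitt's estimate~\cite{pruitt} gives $\p(\oX_h-\uX_h>y)\le CH(y)/n$. So for every symmetric process the sequence $H(V^\n)/n$ is tight in $(0,\infty)$, which identifies the size of the error.

\begin{proposition}\label{prop:stable}
If $X$ is non-monotone and strictly $\alpha$-stable, $\alpha\in(0,2]$, then the laws of $n^{1/\alpha}V^\n$ and $V$ are within $Cr_n$ in total variation. Consequently Theorem~\ref{thm:rate} holds with $n^{-1/\alpha}V$ in place of $V^\n$.
\end{proposition}
\begin{proof}
Use~\eqref{eq:lambda} with $T=1$ and with $T=n'/n\geq1$. By self-similarity, the laws of $n^{1/\alpha}V^\n$ and $(n')^{1/\alpha}V^{(n')}$ are within $Cr_n$. The sequence is thus Cauchy in total variation, and its limit is the weak limit $V$.
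\end{proof}

We end with the driftless variance gamma process, which is named in~\cite{ai} as a standard model outside~\eqref{eq:zoom}. Its L\'evy density is $\kappa|z|^{-1}\ee^{-\lambda_\pm|z|}$ for $\pm z>0$, where $\kappa,\lambda_\pm>0$. It is the sum of a symmetric process and a compound Poisson process. So $\p(X_t>0)=1/2+O(t)$, and Theorem~\ref{thm:rate} applies with $r_n\asymp n^{-1/2}$.

\begin{proposition}\label{prop:vg}
For the driftless variance gamma process and every $z>0$,
\[\p\Big(-\frac{2\kappa}{n}\log V^\n\geq z\Big)\to\frac{1-\ee^{-z}}{z}.\]
Hence, given $N\geq1$, the variable $-\frac{2\kappa}{n}\log|\Delta|$ converges in law to $e_1/\Upsilon$, uniformly in $x$ and $T\geq1$.
\end{proposition}
\begin{proof}
Let $y=\exp(-zn/(2\kappa))$ and fix an integer $m\geq1$. On $[0,mh]$, with time measured in units of $h$, jumps of modulus above $y$ arrive at a rate tending to $z$. The logarithms of their moduli, divided by $\log y$, are asymptotically independent and uniform on $(0,1)$. So all these jumps are much larger than $y$, and they are of different orders of magnitude. The other jumps have expected total variation $O(yh)$.

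With probability tending to one, the set where $X\le\uX_{mh}+y$ is therefore exactly one of the spacings determined by the large jumps. This spacing is selected by the jump sizes alone. By exchangeability its length is distributed as that of the first spacing, which converges in law to $(e_1/z)\wedge m$.

The number $M$ of points of $\Upsilon+\mathbb Z$ in an interval of length $l$ satisfies $\p(M\geq1)=l\wedge1$ and $\e(M-1)^+=(l-1)^+$. By monotonicity of $M_t$, letting $m\to\infty$,
\[\liminf\p(M_1\geq1)\geq\frac{1-\ee^{-z}}{z},\qquad\liminf\e(M_1-1)^+\geq\frac{\ee^{-z}}{z}.\]
Since $\p(M_1\geq1)=\e M_1-\e(M_1-1)^+$, it remains to show that $\limsup\e M_1\le1/z$.

By the Wiener--Hopf factorization, the product of probabilities in~\eqref{eq:EM} is at most $\p(|X_{e_a}|\le y)$. The characteristic exponent $\Psi$ of $X$ satisfies ${\rm Re}\,\Psi(\theta)\sim2\kappa\log|\theta|$ as $|\theta|\to\infty$. With $\mathcal N$ standard normal,
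\begin{align*}
\ee^{-1/(2n^2)}\,\p(|X_{e_a}|\le y)&\le\e\exp\Big(-\frac{X_{e_a}^2}{2n^2y^2}\Big)\\
&\le\e\frac1{1+a\,{\rm Re}\,\Psi(\mathcal N/(ny))}\le\frac{1+o(1)}{azn},
\end{align*}
where the event $\{|\mathcal N|<n^{-2}\}$ contributes $O(n^{-2})$. Insert this in~\eqref{eq:EM} and let $a\to\infty$.

The statement about $\Delta$ follows from Theorem~\ref{thm:rate}(iii), because $\p(N\geq1)\geq c$ and $\p(e_1/\Upsilon\geq z)=(1-\ee^{-z})/z$.
\end{proof}

\end{document}
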